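# Convergence of Amplitude Equations and Normal Forms beyond a Local Bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recurrence relation of Ipsen, Hynne and Sørensen gives the amplitude equation of a local bifurcation, and the transformation to physical space, as formal series that may diverge. We show that they converge when summed first over the parameter, by analytic continuation, and then over the amplitudes. The hypothesis is that the critical modes all become unstable while the others remain damped. Convergence is geometric, uniformly near the bifurcation, on every closed polydisc in the complex basin of repulsion of the scaled leading-order equation. The result holds for flows and iterated maps, needs no Diophantine condition, and allows Jordan blocks. For the simple bifurcations, the radius of convergence is asymptotically at least the amplitude of the bifurcating solution. For a generic supercritical Hopf bifurcation the two are asymptotically equal, outside a discrete set of parameter values. We also show that the cubic Stuart–Landau equation is exact on the whole unstable manifold, through a series that converges in the entire disc bounded by its limit cycle.

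**When a steady state loses stability, the ensuing motion is usually computed from a few amplitudes. The equation for the amplitudes and the formula that converts them to physical variables are power series. How large an amplitude these series can handle has in general been unknown. This paper shows that, just past the onset, they converge in a region that can be read off from their first few coefficients.**

**At the onset of oscillations, this region reaches almost to the limit cycle and typically no further. A variant of the series represents exactly, and for all times, every transient leading from the steady state to the cycle.**

## 1. Introduction

Ipsen, Hynne and Sørensen [1] derived a recurrence relation for the amplitude equation of a bifurcation with semisimple critical eigenvalues, and for the associated transformation. Its output is a pair of formal series in amplitudes and parameters, which can diverge in every neighborhood of the bifurcation point (Appendix A). For the case where all critical modes become unstable, their Section 7 suggests evaluating the coefficients at a finite distance from the bifurcation while retaining the terms that are resonant at it. We prove that a procedure of this kind converges, and we determine how far.

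The argument has two steps. First we show that a *truncated* amplitude equation is exactly conjugate to the motion on the unstable manifold. The conjugacy is constructed along backward orbits, so no small divisors appear. Then we average the conjugacy over the symmetry group of the amplitude equation. The average is a change of amplitudes close to the identity, and inverting it produces the series of [1]. This gives the general convergence theorem (Result 1) and explicit radii (Result 2). For the Hopf bifurcation we continue a conjugacy all the way to the limit cycle (Result 3) and identify the obstruction to going further (Result 4).

Formal recurrences, including ones for Jordan blocks, are well developed [2–4]. Herbert [5] defined Landau constants of all orders at positive growth rate. Iooss and Lombardi [6] showed that optimal truncation leaves an exponentially small residual under small-divisor hypotheses. The parameterization method and the theory of spectral submanifolds [7, 8] give convergence at a fixed parameter value, but in a neighborhood whose size is generally unknown [9, 10].

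The closest work is that of King *et al.* [11]. They prove that finitely many Taylor coefficients persist through a Hopf bifurcation. For one rotationally symmetric model they also compute the radius of convergence and find that it equals the radius of the limit cycle. We establish the corresponding asymptotic statement for generic systems of any dimension. For steady bifurcations, related results belong to the theory of unfolded saddle-nodes [12–14], and we claim no novelty for the planar steady case.

Three ideas are borrowed. Correcting a high-order approximation by a contraction goes back to Sternberg [15], and de la Llave and Kogelbauer [16] used it uniformly in a small damping for perturbed Hamiltonian systems. The link between normal forms and torus actions is emphasized by Zung [17]. Comparing the normalizations at a focus and at its limit cycle is the idea behind the Glutsyuk modulus [12, 18].

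Sections 2 and 3 set up the recurrence and the scalings. Section 4 proves convergence for flows, and Section 5 for iterated maps. Section 6 treats the simple bifurcations, and Section 7 follows the Hopf bifurcation up to the limit cycle. Section 8 discusses the results, and Appendix A gives examples.

## 2. Amplitude equations for flows

Consider a real analytic flow on $\mathbb R^n$,

$$\dot x=F(x,\varepsilon)=J(\varepsilon)x+f(x,\varepsilon),\qquad f=O(|x|^2). \tag{1}$$

Here $\varepsilon\ge0$ runs along an analytic path in parameter space, and the stationary point has been moved to the origin. We allow $x$ to be complex, but time is always real. Constants $C$ are independent of $\varepsilon$, and $o(1)$ refers to $\varepsilon\to0^+$.

We assume that $J(0)$ has $r$ imaginary eigenvalues $\lambda_1,\dots,\lambda_r$, counted with multiplicity, and that its other eigenvalues have negative real parts. Let $E^c$ and $E^s$ be the corresponding subspaces, $\pi$ the projection on $E^c$ along $E^s$, and $B=J(0)|_{E^s}$. Let $S$ be the diagonalizable part of $J(0)|_{E^c}$. The amplitudes $z_j$ are coordinates in an eigenbasis $u_j$ of $S$, and $|z|=\max|z_j|$.

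A term $u_iz^p$ is *resonant* if $p\cdot\lambda=\lambda_i$. The closure $\mathbb T$ of $\{e^{St}\}$ is a compact group of diagonal unitary matrices. The resonant part of a map $k:E^c\to\mathbb C^n$ is its average

$$(\mathcal Rk)(z)=\int_{\mathbb T}T^{-1}\pi\,k(Tz)\,dT. \tag{2}$$

We call a map of $E^c$ *symmetric* if it commutes with $\mathbb T$, that is, if it contains only resonant terms. From (2),

$$\mathcal R(k\circ\psi)=(\mathcal Rk)\circ\psi\qquad\text{for symmetric }\psi. \tag{3}$$

The amplitude equation $\dot z=g(z)$ and the transformation $x=K(z)$ are defined by

$$\partial K\cdot g=F(K,\varepsilon),\qquad \mathcal RK=z,\qquad \mathcal Rg=g, \tag{4}$$

where $\partial$ denotes the Jacobian. This is the normalization of [1], where $K$ is written $z+h$. We write $K^{(k)},g^{(k)}$ for the terms of degree $k$ in $z$, and $K^{[M]},g^{[M]}$ for the truncations at degree $M$.

At first order put $K^{(1)}=Vz$ and $g^{(1)}=Az$. Let $\pi_\lambda(\varepsilon)$ be the spectral projection of $J(\varepsilon)$ for the eigenvalues near a critical eigenvalue $\lambda$, and let $E_\lambda$ be the range of $\pi_\lambda(0)$. We take

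$$V|_{E_\lambda}=\pi_\lambda(\varepsilon)\bigl[\pi_\lambda(0)\pi_\lambda(\varepsilon)|_{E_\lambda}\bigr]^{-1},\qquad A=V^{-1}J(\varepsilon)V. \tag{5}$$

Then $\mathcal RV$ is the identity, and $A$ preserves each $E_\lambda$, so it is symmetric. At degree $k\ge2$, equation (4) reads

$$\partial K^{(k)}\cdot Az-J(\varepsilon)K^{(k)}+Vg^{(k)}=[f(K,\varepsilon)]^{(k)}-\sum_{1<j<k}\partial K^{(j)}\cdot g^{(k+1-j)}. \tag{6}$$

The right side involves only lower degrees. With $K^{(k)}$ in the kernel of $\mathcal R$ and $g^{(k)}$ in its range, (6) is a square linear system.

To see when it is regular, set the right side to zero. Write $K^{(k)}=Vv^c+v^s$, where $v^s$ takes values in the invariant subspace of $J(\varepsilon)$ that continues $E^s$. Then

$$\partial v^s\cdot Az-J(\varepsilon)v^s=0,\qquad \partial v^c\cdot Az-Av^c+g^{(k)}=0.$$

Let $\lambda_j(\varepsilon)$ be the eigenvalues of $A$, and let $\nu(\varepsilon)$ run through the other eigenvalues of $J(\varepsilon)$. Suppose that for $|p|=k$ none of the divisors

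$$p\cdot\lambda(\varepsilon)-\nu(\varepsilon),\qquad p\cdot\lambda(\varepsilon)-\lambda_i(\varepsilon)\quad\bigl((p,i)\text{ nonresonant}\bigr) \tag{7}$$

vanishes. Then $v^s=0$ and $v^c$ is symmetric. By (3), $v^c=\mathcal RK^{(k)}=0$, and hence $g^{(k)}=0$. So (6) is regular.

The divisors (7) are nonzero at $\varepsilon=0$. Each coefficient of $K$ and $g$ is therefore analytic near $\varepsilon=0$. In the semisimple case their Taylor series in $\varepsilon$ are the unfolded series of [1] for the family (1), since these are determined by the same equations (4).

## 3. Scalings and proper amplitude equations

Let $D=\operatorname{diag}(\varepsilon^{w_1},\dots,\varepsilon^{w_r})$ with $w_j>0$, and let $w_-$ and $w_+$ be the smallest and largest exponents. Our *scaling hypothesis* has two parts. First, the scaled vector field has a limit, degree by degree:

$$\varepsilon^{-1}\bigl[D^{-1}g(DZ)-SZ\bigr]\longrightarrow G(Z). \tag{8}$$

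Terms of degree $k$ with $kw_->1+w_+$ tend to zero automatically. Thus $G$ is a symmetric polynomial map, and only finitely many coefficients need checking. Second, all eigenvalues of $\partial G(0)$ have positive real parts. We fix $0<a<b$ such that these real parts lie in $(a,b)$.

Following [1], we call

$$dZ/d\tau=G(Z),\qquad \tau=\varepsilon t, \tag{9}$$

the proper amplitude equation. Its *basin of repulsion* $\mathcal B\subset\mathbb C^r$ is the set of points whose backward orbits exist for all time and tend to $0$. It is open and invariant under $\mathbb T$.

By (8), $a\varepsilon<\operatorname{Re}\lambda_j(\varepsilon)<b\varepsilon$ for small $\varepsilon>0$. The first divisors in (7) then have positive real parts for every $p$, and the second ones do for $|p|\ge b/a$. The finitely many that remain are nonzero by continuity. Hence (6) has a unique solution *at all orders* on a common interval $0\le\varepsilon\le\varepsilon_1$. Its coefficients are analytic on that interval, so they are the analytic continuations of their series in $\varepsilon$. It remains to sum over the amplitudes.

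## 4. Convergence for flows

### 4.1 Exactness of a truncated amplitude equation

Fix $M\ge\deg G$. The substitution $x=K^{[M]}(z)+y$, with $y\in E^s$, is a holomorphic change of coordinates on a neighborhood of the origin that is independent of small $\varepsilon$. Since the truncation satisfies (4) up to degree $M$, the flow becomes

$$\dot z=g^{[M]}(z)+e_1(z)+C_1(z,y)y,\qquad \dot y=By+e_2(z)+C_2(z,y)y.$$

Here $e_j=O(|z|^{M+1})$, the $C_j$ are bounded, and $C_2\to0$ as $(z,y,\varepsilon)\to0$.

Take $M$ so large that $(M+1)a>b$ and that some $d$ satisfies $1+w_+<d<(M+1)w_-$. Setting $z=DZ$ and $y=\varepsilon^dY$ gives

$$\dot Z=SZ+\varepsilon\bigl[G_\varepsilon(Z)+P(Z,Y)\bigr],\qquad \dot Y=BY+Q(Z,Y). \tag{10}$$

The map $G_\varepsilon$ is a symmetric polynomial of bounded degree, vanishes at $0$, and tends to $G$. On every bounded set,

$$|P|\le C\eta\,(|Z|^\ell+|Y|),\qquad |Q|\le o(1)\,(|Z|^\ell+|Y|), \tag{11}$$

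with $\ell=M+1$ and $\eta=\varepsilon^{d-1-w_+}$. By Cauchy's inequalities, $P$ and $Q$ have Lipschitz constants $O(\eta)$ and $o(1)$ on bounded sets. The construction below uses only these properties, together with $\eta\to0$ and $\ell a>b$.

Let $\Omega'$ be a bounded, open, $\mathbb T$-invariant neighborhood of $0$ whose closure lies in $\mathcal B$. For $Z_0\in\Omega'$, let $Z(t)$ solve the truncated equation $\dot Z=SZ+\varepsilon G_\varepsilon(Z)$ with $Z(0)=Z_0$. Let $\Pi(t,s)$ be the propagator of the variational equation along $Z(t)$. For small $\varepsilon$ we have

$$|Z(t)|\le C|Z_0|e^{a\varepsilon t},\qquad \|\Pi(t,s)\|\le Ce^{b\varepsilon(t-s)}\qquad(s\le t\le0). \tag{12}$$

To prove this, use symmetry to write $Z(t)=e^{St}W(\varepsilon t)$ with $dW/d\tau=G_\varepsilon(W)$. Choose a Hermitian product in which $\operatorname{Re}\langle\partial G(0)v,v\rangle$ lies in $(a,b)$ for all unit vectors $v$. On a small fixed ball, and for small $\varepsilon$,

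$$\operatorname{Re}\langle G_\varepsilon(W),W\rangle\ge a\langle W,W\rangle,\qquad \operatorname{Re}\langle\partial G_\varepsilon(W)v,v\rangle\le b\langle v,v\rangle.$$

This gives (12) inside the ball. By compactness, all backward orbits of (9) from $\overline{\Omega'}$ are in the ball of half that radius after a common time $\tau_0$. By continuous dependence, those of $G_\varepsilon$ are then in the ball. Gronwall's inequality covers the interval $[-\tau_0,0]$.

We now seek a solution $(Z(t)+\xi(t),Y(t))$ of (10) for $t\le0$ from the equations

$$\begin{aligned}
\xi(t)&=\varepsilon\int_{-\infty}^t\Pi(t,s)\bigl[G_\varepsilon(Z+\xi)-G_\varepsilon(Z)-\partial G_\varepsilon(Z)\xi+P(Z+\xi,Y)\bigr]ds,\\
Y(t)&=\int_{-\infty}^te^{B(t-s)}Q(Z+\xi,Y)\,ds.
\end{aligned} \tag{13}$$

We use the norm $\|\xi\|=\sup_{t\le0}e^{-\ell a\varepsilon t}|\xi(t)|$, and the same norm for $Y$. Both linear integral operators are bounded independently of $\varepsilon$. For the second this holds because $B$ is stable. For the first it follows from

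$$\varepsilon\int_{-\infty}^te^{b\varepsilon(t-s)}e^{\ell a\varepsilon s}\,ds=\frac{e^{\ell a\varepsilon t}}{\ell a-b}.$$

On the ball $\|\xi\|+\|Y\|\le\delta$, the right side of (13) therefore has Lipschitz constant at most $C\delta+o(1)$. By (11) and (12), its value at $(0,0)$ has norm $o(1)|Z_0|^\ell$. For small fixed $\delta$ and small $\varepsilon$ it is thus a contraction of the ball. The first equation gives $\|\xi\|\le C\delta\|\xi\|+C\eta(|Z_0|^\ell+\|\xi\|+\|Y\|)$, so the fixed point satisfies

$$\|\xi\|\le C\eta|Z_0|^\ell,\qquad \|Y\|\le o(1)|Z_0|^\ell. \tag{14}$$

It is holomorphic in $Z_0$, being a uniform limit of holomorphic iterates. Define

$$\hat K(DZ_0)=K^{[M]}\bigl(D(Z_0+\xi(0))\bigr)+\varepsilon^dY(0). \tag{15}$$

For $t\le0$ close to zero, the shifted functions $\xi(t+\cdot)$ and $Y(t+\cdot)$ lie in the same ball and solve (13) for the initial point $Z(t)$. By uniqueness they are its fixed point. Hence $\hat K(DZ(t))$ solves (1). Differentiating at $t=0$ and using (14), we obtain on $D\Omega'$

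$$\partial\hat K\cdot g^{[M]}=F(\hat K,\varepsilon),\qquad |\hat K(DZ)-K^{[M]}(DZ)|\le C\eta\,\varepsilon^{w_-}|Z|^{M+1}. \tag{16}$$

Thus the truncated amplitude equation has no residual at all, once the transformation is corrected.

### 4.2 Restoring the normalization

Let $\Omega$ be a bounded open neighborhood of $0$ with closure in $\mathcal B$. Enlarging it, we may assume that it is $\mathbb T$-invariant. Choose $\Omega'$ to contain $\overline\Omega$, and put

$$\psi=\mathcal R\hat K,\qquad \Psi(Z)=D^{-1}\psi(DZ).$$

These maps are symmetric and holomorphic. Since $\mathcal RK^{[M]}=z$, the estimate in (16) gives $\Psi(Z)=Z+O(\eta\,\varepsilon^{w_--w_+})$ on $\Omega'$. Given $m>0$, we can take $M$ and $d$ so large that this error is $O(\varepsilon^m)$.

For $Z\in\Omega$, Cauchy's inequalities show that $Z'\mapsto Z-(\Psi(Z')-Z')$ is a contraction of a small fixed ball around $Z$. Hence $\Psi$ has a holomorphic inverse $\Psi^{-1}:\Omega\to\Omega'$ within $O(\varepsilon^m)$ of the identity. By uniqueness the inverse is symmetric. Set

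$$K=\hat K\circ\psi^{-1},\qquad g=\bigl(\partial\psi\cdot g^{[M]}\bigr)\circ\psi^{-1}. \tag{17}$$

Then $\partial K\cdot g=F(K,\varepsilon)$ by (16), the field $g$ is symmetric, and $\mathcal RK=\psi\circ\psi^{-1}=z$ by (3). The linear parts are $V$ and $A$, because $\psi=z+O(|z|^{M+1})$. By the uniqueness shown in Section 3, the Taylor series of (17) are the series produced by (6).

Symmetry gives $\partial\Psi\cdot SZ=S\Psi$. The scaled vector field in (8) therefore equals $(\partial\Psi\cdot G_\varepsilon)\circ\Psi^{-1}$, which tends to $G$ uniformly on $\Omega$. Finally, if $\Delta\subset\mathcal B$ is a closed polydisc centered at $0$, we take for $\Omega$ a slightly larger polydisc and apply Cauchy's inequalities to $K=O(\varepsilon^{w_-})$. We have proved the main result.

**Result 1.** *Assume the spectral hypothesis of Section 2 and the scaling hypothesis of Section 3. Let $\Omega$ be a bounded open neighborhood of $0$ with closure in $\mathcal B$. For all small $\varepsilon>0$, the series defined by (6) are the Taylor series of a holomorphic solution of (4) on $D\Omega$. The limit (8) is uniform on $\Omega$, and for each $m$ there is an $M$ with $K-K^{[M]}=O(\varepsilon^m)$ on $D\Omega$.*

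*For each closed polydisc $\Delta\subset\mathcal B$ centered at $0$, there are $C$ and $\beta<1$ such that, for all small $\varepsilon>0$ and all $N$, the series $K=\sum K_pz^p$ satisfies*

$$\sum_{|p|>N}|K_pz^p|\le C\varepsilon^{w_-}\beta^N\qquad(z\in D\Delta). \tag{18}$$

*The corresponding tail of the scaled vector field is at most $C\beta^N$ on $\Delta$.*

## 5. Amplitude equations for iterated maps

Consider $x\mapsto F(x,\varepsilon)$ with a fixed point at $0$. The critical eigenvalues now lie on the unit circle and the others inside it. The group $\mathbb T$ is the closure of the powers of $S$, and resonance means $\lambda^p=\lambda_i$. The first equation in (4) becomes $K\circ g=F(K,\varepsilon)$. The left side of (6) becomes

$$K^{(k)}(Az)-J(\varepsilon)K^{(k)}+Vg^{(k)}, \tag{19}$$

and the right side again involves only lower degrees. The scaling hypothesis is that $\varepsilon^{-1}[S^{-1}D^{-1}g(DZ)-Z]\to G(Z)$, with the same condition on $\partial G(0)$. The basin $\mathcal B$ is still defined by the flow (9).

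The divisors are $\lambda(\varepsilon)^p-\nu(\varepsilon)$ and $\lambda(\varepsilon)^p-\lambda_i(\varepsilon)$. Since $a\varepsilon<\log|\lambda_j(\varepsilon)|<b\varepsilon$, the solvability argument of Sections 2 and 3 applies with moduli in place of real parts.

The substitutions of Section 4.1 give

$$Z\mapsto S\bigl(Z+\varepsilon[G_\varepsilon(Z)+P]\bigr),\qquad Y\mapsto BY+Q,$$

with the bounds (11). The backward orbits of the truncated map are $Z_t=S^tW_t$, where $W_{t+1}=W_t+\varepsilon G_\varepsilon(W_t)$. On a fixed large ball this step has an inverse $W-\varepsilon G(W)+o(\varepsilon)$. By the convergence of Euler's method, $W_t$ follows the backward flow of (9) up to slow time $\tau_0$. In the small ball, with the Hermitian norm used above, the step multiplies the norm of $W$ by at least $e^{a\varepsilon}$, and its derivative has norm at most $e^{b\varepsilon}$. Hence (12) holds for integer times.

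Equations (13) are replaced by

$$\xi_t=\varepsilon\sum_{s<t}\Pi(t,s+1)\,S\,[\,\cdots]_s,\qquad Y_t=\sum_{s<t}B^{t-s-1}Q_s, \tag{20}$$

with the same bracket as in (13). The sums are bounded by geometric series, uniformly in $\varepsilon$, so the contraction and (14) follow as before. Shifting by one step gives $\hat K\circ g^{[M]}=F(\hat K,\varepsilon)$ on a slightly smaller domain.

In (17) we take $g=\psi\circ g^{[M]}\circ\psi^{-1}$. With $Z'=\Psi^{-1}(Z)$, its scaled form is $\varepsilon^{-1}[\Psi(Z'+\varepsilon G_\varepsilon(Z'))-\Psi(Z')]$, which tends to $G(Z)$. We conclude that *Result 1 also holds for iterated maps.*

## 6. Amplitude equations for simple bifurcations

### 6.1 One critical eigenvalue or one conjugate pair

Let $\sigma=d\lambda/d\varepsilon$ at $\varepsilon=0$, and assume $\operatorname{Re}\sigma>0$. Let $g_2$ and $g_3$ be the quadratic and cubic coefficients at $\varepsilon=0$, as tabulated in [1]. For maps, all three numbers are divided by the critical eigenvalue. At a Neimark–Sacker bifurcation we exclude roots of unity of order at most four. At a saddle-node we take $\varepsilon$ to be the square root of the distance from the bifurcation, and we expand about the unstable branch.

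The scaling hypothesis then holds as shown in Table 1. The last column is the leading-order amplitude of the bifurcating solution. In subcritical cases that solution lies on the other side of the bifurcation.

**Table 1.** Scalings and radii. The denominators are assumed nonzero.

| Bifurcation | $w$ | $G$ | $U$ | $\rho(\varepsilon)$ |
|---|---|---|---|---|
| Transcritical, saddle-node | $1$ | $\sigma Z+g_2Z^2$ | $Z$ | $\varepsilon\sigma/\lvert g_2\rvert$ |
| Pitchfork, period doubling | $1/2$ | $\sigma Z+g_3Z^3$ | $Z^2$ | $(\varepsilon\sigma/\lvert g_3\rvert)^{1/2}$ |
| Hopf, Neimark–Sacker | $1/2$ | $\sigma Z_1+g_3Z_1^2Z_2$ and its conjugate | $Z_1Z_2$ | $(\varepsilon\operatorname{Re}\sigma/\lvert\operatorname{Re}g_3\rvert)^{1/2}$ |

In each row, with $\tilde g=g_2$ or $\operatorname{Re}g_3$, the monomial $U$ obeys

$$dU/d\tau=w^{-1}U(\operatorname{Re}\sigma+\tilde gU). \tag{21}$$

If $|U|<\operatorname{Re}\sigma/|\tilde g|$, then $|U|$ decays exponentially in backward time, and so does $Z$. All such points therefore belong to $\mathcal B$.

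Let $R(\varepsilon)$ be the supremum of the radii of the polydiscs $\{|z_j|\le R\}$ on which both $K$ and $g$ converge absolutely. Result 1 and Section 5 give the following.

**Result 2.** *For every bifurcation in Table 1,* $\displaystyle\liminf_{\varepsilon\to0^+}R(\varepsilon)/\rho(\varepsilon)\ge1$.

Appendix A shows that the constant $1$ cannot be improved in any row.

### 6.2 Several critical modes

Consider a flow with any number of simple oscillatory pairs whose frequencies are rationally independent. Then $w_j=1/2$. If $U_j$ is the product of the two amplitudes of the $j$th pair, we have

$$dU_j/d\tau=2U_j\Bigl(\operatorname{Re}\sigma_j+\sum_k\operatorname{Re}g_{jk}\,U_k\Bigr). \tag{22}$$

Suppose that all $\operatorname{Re}\sigma_j>0$ and that the modes inhibit each other, so that $\operatorname{Re}g_{jk}\le0$. For complex $U$,

$$-\frac{d|U_j|}{d\tau}\le-2|U_j|\Bigl(\operatorname{Re}\sigma_j+\sum_k\operatorname{Re}g_{jk}\,|U_k|\Bigr).$$

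The right side is the time-reversed real system (22), and it is nondecreasing in $|U_k|$ for $k\ne j$. By Kamke's comparison theorem, $\mathcal B$ contains the whole polydisc determined by any physical state in it. For small $\varepsilon$, the series therefore converge on *any given compact subset of the real basin of repulsion*. This holds even for Liouville frequencies.

Jordan blocks are handled by unequal exponents. At a Bogdanov–Takens point, for example, take a path along which the trace and determinant of $A$ are positive and of exact orders $\varepsilon$ and $\varepsilon^2$. The scaling hypothesis then holds with $(w_1,w_2)=(2,3)$.

## 7. The Hopf bifurcation up to the limit cycle

Consider a supercritical Hopf bifurcation, with $\operatorname{Re}\sigma>0$ and $\operatorname{Re}g_3<0$. Write $\lambda=\alpha+i\omega$ for the critical eigenvalue at parameter $\varepsilon$, with $\omega>0$. Let $\gamma=\gamma(\varepsilon)$ be any complex number tending to $g_3$. We now prescribe the Stuart–Landau equation

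$$\dot z_1=z_1(\lambda+\gamma z_1z_2),\qquad \dot z_2=z_2(\bar\lambda+\bar\gamma z_1z_2). \tag{23}$$

Real states have $z_1=z$ and $z_2=\bar z$. Put $\rho_\gamma^2=\alpha/|\operatorname{Re}\gamma|$, $c=\operatorname{Im}\gamma/\operatorname{Re}\gamma$ and $z_{1,2}=\rho_\gamma\sqrt q\,e^{\pm i\theta}$. Then

$$\dot q=2\alpha q(1-q),\qquad \dot\theta=\omega-\alpha cq. \tag{24}$$

A transformation $L=\sum L_pz^p$ from (23) to (1) with linear part $V$ must satisfy

$$\bigl[p_1\lambda+p_2\bar\lambda-J(\varepsilon)\bigr]L_p=[f(L,\varepsilon)]_p-\bigl[(p_1-1)\gamma+(p_2-1)\bar\gamma\bigr]L_{p-(1,1)} \tag{25}$$

for $|p|\ge2$, where absent coefficients are zero. The matrices on the left are regular, because $|p|\alpha$ exceeds the real part of every eigenvalue of $J(\varepsilon)$. So $L$ is unique as a formal series.

We apply Section 4.1 with $M=3$ and $d=7/4$. The difference between $\gamma$ and the cubic coefficient of $g^{[3]}$ is moved into $P$. Then (11) holds with $\ell=3$ and some $\eta\to0$, and we may choose $3a>b$. It follows that $L$ is the Taylor series of a conjugacy $\hat L$ defined on $D\Omega'$, for any fixed $\Omega'$. The point $\hat L(DZ)$ has scaled coordinates $(Z,0)+o(1)$. Solving (21) gives

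$$\mathcal B=\bigl\{Z:\ Z_1Z_2\notin[\operatorname{Re}\sigma/|\operatorname{Re}g_3|,\infty)\bigr\}.$$

What remains is to continue $\hat L$ up to $q=1$.

### 7.1 A complex neighborhood of the cycle

Fix $\Lambda=3+\frac\pi2|\operatorname{Im}g_3/\operatorname{Re}g_3|$. On the region $|q-1|<1/2$, $|\operatorname{Im}\theta|<\Lambda$, $|Y|<1$, the full system (10) reads

$$\dot q=2\alpha q(1-q)+o(\varepsilon),\qquad \dot\theta=\omega-\alpha cq+o(\varepsilon),\qquad \dot Y=BY+o(1). \tag{26}$$

The error terms are holomorphic, $2\pi$-periodic in $\theta$, and real for real arguments. Their first derivatives obey the same estimates.

Taking $\theta$ as the independent variable and $v=q-1$, we obtain periodic solutions from

$$v(\theta)=\frac\alpha\omega\int_0^\infty e^{-2\alpha s/\omega}\bigl[-2v^2+o(1)\bigr]_{\theta-s}\,ds,\qquad Y(\theta)=\int_0^\infty e^{Bs/\omega}\,[o(1)]_{\theta-s}\,ds.$$

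These equations define a contraction on a small ball of bounded holomorphic periodic functions on the strip. The fixed point $(q_*(\theta),Y_*(\theta))$ equals $(1,0)+o(1)$, with $dq_*/d\theta=o(\varepsilon)$ and $dY_*/d\theta=o(1)$. For real $\theta$ it is real and describes the limit cycle.

Along this solution $\dot\theta=\omega-\alpha c+o(\varepsilon)$. Integrating $d\theta/\dot\theta$ gives a phase $\varphi(\theta)=\theta+o(\varepsilon)$ on the strip. On the complexified cycle it advances at a constant *real* rate $\omega_*=\omega-\alpha c+o(\varepsilon)$, the frequency of the cycle.

For a general solution put $\tilde q=q-q_*(\theta)$, $\tilde Y=Y-Y_*(\theta)$ and $\mathcal N=\max(|\tilde q|,|\tilde Y|)$. We use a Hermitian norm on $E^s$ in which $B$ is strictly dissipative. Since $\mathcal N=0$ is invariant, (26) gives

$$\dot{\tilde q}=-2\alpha\tilde q+O(\varepsilon\mathcal N^2)+o(\varepsilon)\mathcal N,\qquad \dot{\tilde Y}=B\tilde Y+o(1)\mathcal N,\qquad \dot\varphi=\omega_*+O(\varepsilon\mathcal N).$$

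Thus $\mathcal N$ decreases at rate at least $\alpha$ whenever it is below a fixed $\delta_0>0$. If $\mathcal N(0)\le\delta_0$ and $|\operatorname{Im}\theta(0)|\le\Lambda-1$, then

$$\mathcal N(t)\le\mathcal N(0)e^{-\alpha t},\qquad |\varphi(t)-\varphi(0)-\omega_*t|\le C\mathcal N(0) \tag{27}$$

as long as the solution stays in the region. For small $\delta_0$ these bounds prevent it from leaving. So (27) holds for all $t\ge0$.

### 7.2 Exactness of the Stuart–Landau equation

Take a point $z$ of the bidisc $|z_1|,|z_2|<\rho_\gamma$, so that $|q|<1$, and follow its orbit under (23) backward. By (24), $|q|$ decreases and $\operatorname{Im}\theta-\frac c2\arg(1-q)$ is constant. Since $|\arg(1-q)|<\pi/2$, the quantity $\operatorname{Im}\theta$ changes by at most $\pi|c|/2$. Hence $|z_j|$ never exceeds $e^{\pi|c|/2}\rho_\gamma$. When $q=0$ the motion is linear and this bound is immediate.

Fix $\delta\le\min(\delta_0/2,1/4)$. The disc $|q-1|<\delta$ is forward invariant. The backward orbit therefore either avoids it or leaves it for good at some time $-t_1$. After scaling, the part of the orbit outside this disc lies in a compact subset of $\mathcal B$ that does not depend on $z$ or on small $\varepsilon$. We choose $\Omega'$ to contain that set.

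If the orbit avoids the disc, $\hat L$ is defined along all of it. Otherwise $|q|>3/4$ at $z$, and membership of the bidisc forces $|\operatorname{Im}\theta|<1$ there. The point $\hat L(z(-t_1))$ then has $\mathcal N\le2\delta$ and $|\operatorname{Im}\theta|\le\Lambda-1$. By (27), its forward orbit under (1) exists for all time and approaches the complexified cycle.

Let $\Phi_t$ denote the flow of (1). In both cases

$$L(z)=\Phi_t\bigl(\hat L(z(-t))\bigr)$$

is defined for large $t$, independent of $t$, and holomorphic in $z$. So $L$ extends holomorphically to the entire bidisc, and its Taylor series converges absolutely there.

On the real disc, $L$ parameterizes the local unstable manifold near $0$ and conjugates the two flows. Every backward orbit in the disc tends to $0$. Hence $L$ maps the disc bijectively onto the global unstable manifold $W^u$.

Finally, take $\operatorname{Re}\gamma=\operatorname{Re}g_3$ and choose $\operatorname{Im}\gamma$ so that $\omega-\alpha c=\omega_*$ exactly. The estimate for $\omega_*$ in Section 7.1, applied with $\gamma=g_3$, shows that this choice tends to $g_3$.

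After time $-t_1$, the solutions of (23) and (1) both have $q=1+O(\delta)$. By (24) and (27), both have angle $\theta(-t_1)+\omega_*(t+t_1)+O(\delta)+o(1)$. Their scaled coordinates therefore differ by $O(\delta)+o(1)$ for all time. Since $\delta$ is arbitrary, we conclude the following.

**Result 3.** *For small $\varepsilon>0$, the series (25) converges absolutely for $|z_1|,|z_2|<\rho_\gamma$. It maps the real disc $|z|<\rho_\gamma$ bijectively onto the whole unstable manifold. Up to a shift of time, every nonconstant solution of (1) that emanates from the origin is exactly*

$$x(t)=L\Bigl(\rho_\gamma\,e^{is+\lambda t}\,(1+e^{2\alpha t})^{-(1+ic)/2}\Bigr),\qquad -\infty<t<\infty,$$

*for some real $s$. If $\gamma$ is chosen as above to match the frequency of the cycle, then $L(z)=zu_1+\bar z\bar u_1+o(\sqrt\varepsilon)$ uniformly on the disc.*

### 7.3 The obstruction at the cycle

Let $X(\zeta)$ be the local analytic parameterization of $W^u$ with linear part $V$ in which the motion is $\dot\zeta=\lambda\zeta$. It exists by Poincaré's linearization theorem. Let $\Theta$ be the asymptotic phase of the limit cycle [19], so that $\Theta\circ\Phi_t=\Theta+\omega_*t$ modulo $2\pi$. For small $\zeta_0\ne0$ define

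$$\vartheta(s)=\Theta\bigl(X(e^{is}\zeta_0)\bigr). \tag{28}$$

Changing $\zeta_0$ only shifts $s$ and adds a constant. Whether $\vartheta$ is an affine function of $s$ is therefore a property of the flow.

**A necessary condition.** Suppose that an analytic amplitude equation $\dot z=z\Gamma(|z|^2)$, with $\Gamma(0)=\lambda$, has its first invariant circle at $|z|=r_1$. Suppose also that a transformation $K$ conjugates it to (1), is analytic at $0$ with linear part $V$, and is continuous on $|z|\le r_1$. We show that $\vartheta$ is then affine.

The linearizing coordinate $\zeta(z)$ of the amplitude equation is unique, so it commutes with rotations, and $K=X\circ\zeta$ near $0$. For small $z\neq 0$ and $\zeta_0=\zeta(z)$, this gives

$$\vartheta(s)-\vartheta(0)=\Theta(K(e^{is}z))-\Theta(K(z)).$$

The right side does not change as $z$ moves along its orbit, which approaches the circle $|z|=r_1$. By continuity, $K$ maps this circle into the limit cycle. On the circle both $\arg z$ and $\Theta\circ K$ advance at constant rates, so $\Theta\circ K$ is an affine function of $\arg z$ there. Letting $t\to\infty$ and using uniform continuity, we find that $\vartheta$ is affine.

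**An upper bound for the radius.** Let $\rho^+$ be the supremum of $|u_1^*\cdot x|$ over $W^u$, where $u_1^*$ is the left eigenvector dual to $u_1$. Result 3 gives $\rho^+=(1+o(1))\rho$.

Return to the series (6), write $g=z\Gamma(|z|^2)$, and suppose that $R>\rho^+$. Let $r_1\le R$ be the largest radius such that $\operatorname{Re}\Gamma>0$ for $|z|<r_1$. By analytic continuation along orbits, $K$ maps this disc into $W^u$. The normalization $\mathcal RK=z$ reads

$$z=\frac1{2\pi}\int_0^{2\pi}e^{-is}\,u_1^*\cdot K(e^{is}z)\,ds,$$

so $r_1\le\rho^+<R$. Hence $|z|=r_1$ is an invariant circle inside the domain of convergence, and $\vartheta$ is affine. Consequently $R\le\rho^+$ whenever $\vartheta$ is not affine.

**Genericity.** Consider the supercritical families (1) with a given $J(0)$ that are holomorphic and bounded on a fixed polydisc in $(x,\varepsilon)$, with the supremum norm. The estimates above are locally uniform in $F$. Fix a family and a small $\varepsilon_2>0$, and suppose that $\vartheta$ is affine at $\varepsilon_2$.

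Multiply $F$ by $1+\chi$, where $\chi\ge0$ is a small smooth bump. Center the bump at a point of one connecting orbit, downstream of the circle used in (28) and away from the cycle. Orbits are unchanged as sets, and only those in a thin tube are traversed faster. So $\vartheta$ changes on a short interval of $s$ and nowhere else, and it is no longer affine.

Under changes of time with $\chi(0)=0$, both $X$ and $\Theta$ depend continuously on $\chi$ in the $C^2$ norm. We may therefore replace the bump by a nearby polynomial with $\chi(0)=0$. For the fields $(1+h\chi)F$ with $0\le h\le1$, the function $\vartheta$ depends analytically on $h$, and it is not affine at $h=1$. It is therefore not affine for all but finitely many $h$, and in particular for arbitrarily small $h$.

Being non-affine at $\varepsilon_2$ is an open condition on $F$. Moreover, $X$ and $\Theta$ depend analytically on $\varepsilon>0$. If $\vartheta$ is not affine at $\varepsilon_2$, the values at which it is affine are thus isolated in $(0,\varepsilon_2]$. Combining this with Result 2 gives our last result.

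**Result 4.** *For an open and dense set of supercritical Hopf families, there is a set of parameter values with no accumulation point other than $0$, outside which*

$$R(\varepsilon)/\rho(\varepsilon)\to1\qquad(\varepsilon\to0^+).$$

*For these families and small nonexceptional $\varepsilon$, no analytic amplitude equation of the form $\dot z=z\Gamma(|z|^2)$ admits a convergent transformation on a closed disc bounded by its first invariant circle. In particular, the series (25) has radius exactly $\rho_\gamma$.*

## 8. Summary and discussion

The recurrence relation of [1] becomes a convergent method once each coefficient is evaluated at the actual parameter value. By (18), the truncation error can then be made arbitrarily small at a fixed distance from the bifurcation. The order needed for a given relative accuracy in the simple bifurcations stays bounded as the bifurcation is approached. A guaranteed domain of convergence is determined by the proper amplitude equation alone. For the simple bifurcations, the coefficients already tabulated in [1] suffice to find it.

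At a Hopf bifurcation the series represent the growing transients, but generically they cannot include the limit cycle itself. The rotation symmetry attached to the focus does not match the one attached to the cycle, and (28) measures the mismatch. The open disc of Result 3 is thus generically the best possible domain.

The results have limits. They concern finite-dimensional systems in which all critical modes become unstable, and the example below shows that this sign condition cannot simply be dropped. We have not made the admissible range of $\varepsilon$ explicit. Generic sharpness is proved only for the Hopf bifurcation, and only outside a discrete set of parameter values. We do not claim that $\mathcal B$ is maximal in higher codimension.

## Appendix A. Examples

### A.1 A slaved variable

The model solved by King *et al.* [11] is, for a particular choice of constants,

$$\dot z=(\varepsilon+i)z-z|z|^2,\qquad \dot y=-y+|z|^2. \tag{29}$$

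Its transformation is $K=(z,\sum_kc_kU^k)$ with $U=|z|^2$. Here $\dot U=w^{-1}U(\varepsilon-U)$ with $w=1/2$, and

$$c_k=\frac{(k-1)!\,w^{1-k}}{\prod_{j=1}^k(1+j\varepsilon/w)}.$$

At $\varepsilon=0$ the coefficients grow factorially, so the double series in $z$ and $\varepsilon$ diverges. For $\varepsilon>0$ we have $c_k/c_{k-1}\to1/\varepsilon$, so $R=\rho$ exactly. For $\varepsilon<0$ the coefficients have poles at $\varepsilon=-w/j$, which accumulate at the bifurcation.

The same formula holds for the pitchfork $\dot z=\varepsilon z-z^3$ with $U=z^2$, when $\dot y=-y+U$. It also holds for $\dot z=\varepsilon z-z^2$ with $U=z$ and $w=1$, which is transcritical and becomes a saddle-node after a shift. The time-one maps of these flows have the same transformations. Composing the pitchfork map with $z\mapsto-z$ gives a period doubling with the same transformation. Result 2 is therefore sharp in every row of Table 1.

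### A.2 The Gray–Scott and Lorenz models

We use the notation and eigenvectors of the appendix of [1]. For the Gray–Scott model put $\varepsilon=1-\nu$. Then $\sigma=1-i$ and $g_3=-1-\frac53i$, so the series converge for $|z|<(1-o(1))\sqrt{1-\nu}$. By Result 3, all transients from the stationary point to the cycle are given exactly by (25).

For the Lorenz equations with $s,b>0$, put $\varepsilon=r-1$. Then $\sigma=s/(1+s)$ and $g_3=-\sigma/b$. The series converge for $|z|<(1-o(1))\sqrt{b(r-1)}$, which is asymptotically the amplitude of the two convecting states.
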